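\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\epsilon}
\newcommand{\BIS}{\mathcal{BIS}}

\title{Non-Adaptive Edge Counting via a Telescoping Sum\\
of Bipartite Independent Set Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit edge counting in the \emph{Bipartite Independent Set} model, where
an $n$-vertex graph can be examined only by asking whether two disjoint vertex
sets are joined by an edge. Addanki, McGregor and Musco (ESA '22) proved that
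$O(\eps^{-5}\log^5 n\,(\log\log n)^6)$ \emph{non-adaptive} queries suffice for
a $(1\pm\eps)$-approximation. We give a short, self-contained proof of their
theorem, which also lowers the bound to $O(\eps^{-3}\log^4 n)$. Our algorithm
queries random pairs of sets, counts the queries that find an edge, and outputs
a scaled difference of two such counts. The bias caused by high-degree vertices
cancels in this difference, so no degree has to be estimated. The analysis uses
Chebyshev's inequality and the fact that a tree has one more vertex than it has
edges.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ known vertices and $m$ unknown edges.
We want to approximate $m$ using the \emph{Bipartite Independent Set (BIS)}
oracle of Beame et al.~\cite{BHR}. For disjoint $L,R\subseteq V$, the oracle
reports
\[
\BIS(L,R)=\begin{cases}
1 & \text{if no edge of $G$ joins $L$ to $R$,}\\
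0 & \text{if some edge does.}
\end{cases}
\]

\noindent\textbf{Adaptive Algorithms.}
With degree and neighbor queries~\cite{GR}, or with ordinary independent set
queries~\cite{CLW}, approximating $m$ has polynomial worst-case cost. BIS
queries are far stronger: Beame et al.~\cite{BHR} obtained a
$(1\pm\eps)$-approximation, with high probability, from
$O(\eps^{-4}\log^{14}n)$ of them. Dell, Lapinskas and Meeks~\cite{DLM} reduced
the dependence on $\eps$ to $\eps^{-2}$, and Bhattacharya et al.~\cite{BBGM}
reached $O(\eps^{-2}\log^{11}n)$ queries. These algorithms repeatedly split the
graph and use earlier answers to decide which pieces to keep.

\medskip
\noindent\textbf{Non-Adaptive Algorithms.}
An algorithm is \emph{non-adaptive} if it fixes all of its queries before
seeing any answer. Beame et al.\ gave such an algorithm with approximation
factor $O(\log^2 n)$. The main theorem of Addanki, McGregor and
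Musco~\cite[Theorem~1]{AMM} is that a $(1\pm\eps)$-approximation can be found
non-adaptively, with probability at least $3/5$, using
$O(\eps^{-5}\log^5 n\,(\log\log n)^6)$ queries. Recent work~\cite{CDGM} still
lists this as the best bound for BIS queries, and we know of no other proof of
the theorem.

The proof in~\cite{AMM} has several layers. An estimator for neighborhood sizes
feeds a Count-Min style sketch of the degrees. The sketch recovers heavy
vertices from nested samples, whose thresholds are randomly shifted to control
borderline vertices. Since the thresholds depend on $m$, the algorithm starts
from the coarse estimate of~\cite{BHR} and refines it iteratively.

\subsection{Our Contributions}

We prove the counting theorem of~\cite{AMM} without any of these layers, and
with fewer queries.

\begin{theorem}\label{thm:main}
For every $n\ge 2$ and $\eps\in(0,1)$, there is a non-adaptive algorithm that
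makes $O(\eps^{-3}\log^4 n)$ BIS queries and, on any $n$-vertex graph with $m$
edges, outputs $\hat m$ such that $(1-\eps)m\le \hat m\le(1+\eps)m$ with
probability at least $3/4$.
\end{theorem}

The proof consists of two short lemmas and one application of Chebyshev's
inequality. It treats all graphs in the same way, with no case analysis on
degrees. We do not address the further results of~\cite{AMM} on edge sampling
and connectivity.

\section{Technical Overview}

Suppose we put each vertex in $L$ with probability $p$ and in $R$ with
probability $q$, and let $f(p,q)$ be the probability that an edge joins the two
sets. The expected number of such edges is $2pqm$, so one might hope that
$f(p,q)/(2pq)\approx m$. A star shows the difficulty. There the approximation
holds only if $p$ and $q$ are both $O(1/m)$, and then $f(p,q)=O(1/m)$ is too
small to measure.

\medskip
\noindent\textbf{Separating the Two Rates.}
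When $mpq$ is small, a query rarely contains two vertex-disjoint edges. The
edges that it does contain then form a star, and a star has exactly one more
vertex than it has edges. So we may replace the indicator of finding an edge by
``vertices minus edges'', whose expectation is easy to compute. This gives
\[
\frac{f(p,q)}{2pq}\approx\frac{h(p)+h(q)}{2}-m ,
\]
where $h$ is an unknown function determined by the degrees, and
$h(p)\approx 2m$ for $p\ll 1/m$. The bias may be large, but it is a function of
$p$ alone plus a function of $q$ alone.

\medskip
\noindent\textbf{Cancelling the Bias.}
Add up this formula over the $k$ pairs of rates
$(2^{-1},2^{-k}),(2^{-2},2^{-k+1}),\dots,(2^{-k},2^{-1})$, which all have the
same product. The result is about $\sum_{i=1}^k (h(2^{-i})-m)$. Subtracting the
corresponding sum for $k-1$ leaves only $h(2^{-k})-m\approx m$. This is
accurate once $m/2^k$ is about $\eps/\log n$, and at that scale
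polylogarithmically many queries suffice to measure it. We make the queries for
all $k$ in advance and select $k$ afterwards with a threshold.

\medskip
\noindent\textbf{Origins of the Ideas.}
Querying at pairs of rates with a fixed product comes from the coarse estimator
of Beame et al.~\cite{BHR}; we differ in how the answers are combined.
Subtracting two consecutive diagonal sums to cancel one-variable error terms is
the \emph{combination technique} for sparse grids in numerical
analysis~\cite{Smo,GSZ}. Counting the components of a forest as vertices minus
edges is a classical device in subgraph sampling~\cite{Fra,KW}. Selecting a
sampling rate by a threshold is standard in streaming algorithms~\cite{BJK},
and is also done in~\cite{AMM}. Our contribution is the observation that BIS
probabilities have the form that the combination technique needs
(Lemma~\ref{lem:separate}), and the resulting estimator. No result from these
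papers is used in the proof.

\section{Preliminaries}

We write $d(v)$ for the degree of $v$, and $a=b\pm c$ for $|a-b|\le c$.
Logarithms are to base~$2$.

\begin{definition}[Random query]
Let $p,q\in(0,1/2]$. In a \emph{$(p,q)$-query}, each vertex independently joins
$L$ with probability $p$, joins $R$ with probability $q$, and otherwise joins
neither; we then ask $\BIS(L,R)$. An edge \emph{crosses} if it has one endpoint
in each set. The query is a \emph{hit} if some edge crosses, and $f(p,q)$
denotes the probability of a hit.
\end{definition}

Each edge crosses with probability $2pq$, and vertex-disjoint edges cross
independently. The degrees will enter the analysis only through the function
\[
h(p)=\frac1p\sum_{v\in V}\left(1-(1-p)^{d(v)}\right).
\]

\begin{fact}\label{fact:h}
For $p\in(0,1/2]$, we have $h(p)=2m\pm m^2p/2$.
\end{fact}
\begin{proof}
By inclusion--exclusion, $dp-\binom d2p^2\le 1-(1-p)^d\le dp$ for every integer
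$d\ge0$. Sum this over the vertices. We have $\sum_v d(v)=2m$, and
$\sum_v\binom{d(v)}2\le\binom m2\le m^2/2$ because two edges share at most one
vertex.
\end{proof}

\section{Non-adaptive algorithm for edge estimation}

Section~\ref{sec:hit} approximates the probability of a hit, and
Section~\ref{sec:cancel} combines these probabilities so that the unknown
values of $h$ cancel. Section~\ref{sec:alg} gives the algorithm and proves
Theorem~\ref{thm:main}.

\subsection{Approximating the probability of a hit}\label{sec:hit}

\begin{lemma}\label{lem:separate}
For all $p,q\in(0,1/2]$,
\[
\frac{f(p,q)}{2pq}=\frac{h(p)+h(q)}{2}-m\pm m^2pq .
\]
\end{lemma}
\begin{proof}
Let $H$ be the graph formed by the crossing edges of a $(p,q)$-query and their
endpoints. Let $I$ be the indicator of a hit, and let $D$ be the number of
unordered pairs of vertex-disjoint edges of $H$. We claim that, for every
outcome,
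\begin{equation}\label{eq:euler}
I=|V(H)|-|E(H)|\pm D .
\end{equation}
If no edge crosses, all terms are zero. Otherwise, fix an edge $uv$ of $H$.
Since $H$ is bipartite, $u$ and $v$ have no common neighbor in $H$. Hence the
edges of $H$ that touch $u$ or $v$ form a tree, for which vertices minus edges
equals $1=I$. Now insert the other edges of $H$ one at a time. Each insertion
adds one edge and at most two vertices, so it changes vertices minus edges by
at most $1$. Each inserted edge is disjoint from $uv$, so there are at most $D$
insertions. This proves~\eqref{eq:euler}.

A vertex $v$ belongs to $H$ exactly when it lies in $L$ and has a neighbor in
$R$, or vice versa. This has probability
$p\,(1-(1-q)^{d(v)})+q\,(1-(1-p)^{d(v)})$. Therefore
\[
\E|V(H)|=pq\,\bigl(h(p)+h(q)\bigr),\qquad
\E|E(H)|=2pqm,\qquad
\E D\le\binom m2(2pq)^2\le 2m^2p^2q^2 .
\]
Take expectations in~\eqref{eq:euler} and divide by $2pq$.
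\end{proof}

\subsection{Cancelling the dependence on degrees}\label{sec:cancel}

For an integer $k\ge0$, \emph{level $k$} consists of the $k$ pairs of rates
$(2^{-i},2^{i-k-1})$ with $1\le i\le k$. Define
\[
F_k=\sum_{i=1}^k f(2^{-i},2^{i-k-1})
\qquad\text{and}\qquad
x_k=\frac{m}{2^k},
\]
so that $F_0=0$. Every pair $(p,q)$ at level $k$ has $2pq=2^{-k}$. Thus
$f(p,q)\le x_k$ by a union bound over the edges, and $F_k\le kx_k$.

\begin{lemma}\label{lem:telescope}
For every $k\ge1$, we have $F_k-\frac12F_{k-1}=x_k\pm 2kx_k^2$.
\end{lemma}
\begin{proof}
Sum Lemma~\ref{lem:separate} over the pairs $(p,q)$ at level $k$. Each of $p$
and $q$ takes each of the values $2^{-1},\dots,2^{-k}$ once, so
\[
2^kF_k=\sum_{i=1}^k\bigl(h(2^{-i})-m\bigr)\pm\frac{km^2}{2^{k+1}} .
\]
This also holds for $k=0$. Subtracting the same formula for $k-1$, and then
applying Fact~\ref{fact:h}, gives
\[
2^kF_k-2^{k-1}F_{k-1}
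=h(2^{-k})-m\pm\frac{(3k-2)m^2}{2^{k+1}}
=m\pm\frac{(3k-1)m^2}{2^{k+1}} .
\]
Divide by $2^k$ and use $(3k-1)/2\le 2k$.
\end{proof}

\subsection{Edge Estimation}\label{sec:alg}

Algorithm~\ref{alg:main} replaces each probability in
Lemma~\ref{lem:telescope} by an observed frequency. This yields an estimate
$Y_k$ of $x_k$ at every level. The algorithm answers from the last level whose
estimate reaches a threshold $\tau$. We have not optimized the constants.

\begin{algorithm}[ht]
\caption{\textsc{Telescoping-Estimator}: Counting edges from the hits at each level}
\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} The vertex set $V$, of size $n$, and an accuracy $\eps\in[1/n,1)$.
\Statex \textbf{Output:} An approximation $\hat m$ to $m$.
\State $K\gets\lceil 2\log(16n^3)\rceil$, \quad $\tau\gets\eps/(128K)$, \quad
       $T\gets\lceil 1024K/(\eps^2\tau)\rceil$, \quad $C_0\gets0$.
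\For{$k=1,\dots,K$}
  \State For each pair $(p,q)$ at level $k$, make $T$ $(p,q)$-queries, each with fresh randomness.
  \State $C_k\gets$ the number of hits among these $kT$ queries.
  \State $Y_k\gets (C_k-\frac12C_{k-1})/T$.
\EndFor
\State \Return $\hat m=2^{\hat k}Y_{\hat k}$ for the largest $\hat k$ with
       $Y_{\hat k}\ge\tau$, or $\hat m=0$ if there is no such level.
\end{algorithmic}
\end{algorithm}

\subsubsection{Proof of Theorem~\ref{thm:main}}

If $\eps<1/n$, we find $m$ exactly by querying all $\binom n2\le\eps^{-2}$
pairs of vertices. Otherwise we run Algorithm~\ref{alg:main}. Its queries do
not depend on any answers, and their number is at most
$K^2T=O(\eps^{-3}K^4)=O(\eps^{-3}\log^4n)$. If $m=0$, there are no hits and the
output is $0$, so assume $m\ge1$.

Since $K\ge4$, we have $2^K\ge K\,2^{K/2}\ge16Kn^3$. Together with $m<n^2/2$
and $\eps\ge1/n$, this gives $x_K<1/(32Kn)\le4\tau$. On the other hand
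$x_0=m>4\tau$. As $x_k$ halves at each level, there is a level
$k^*\in\{1,\dots,K\}$ with
\[
2\tau\le x_{k^*}<4\tau .
\]

\begin{claim}\label{cl:accurate}
With probability at least $3/4$, we have $Y_k=x_k\pm\eps\tau/2$ for all
$k\in\{k^*,\dots,K\}$.
\end{claim}
\begin{proof}
Fix such a $k$. Since $\E C_k=TF_k$, Lemma~\ref{lem:telescope} gives
\[
|\E Y_k-x_k|\le 2K(4\tau)^2=\eps\tau/4 .
\]
The counts $C_k$ and $C_{k-1}$ are independent. Each is a sum of independent
indicators, so its variance is at most its mean. Hence
\[
\Var Y_k\le\frac{F_k+\frac14F_{k-1}}{T}
\le\frac{kx_k+\frac14(k-1)x_{k-1}}{T}\le\frac{2Kx_k}{T}.
\]
We have $\sum_{k\ge k^*}x_k=2x_{k^*}<8\tau$. By Chebyshev's inequality and a
union bound, the probability that $|Y_k-\E Y_k|>\eps\tau/4$ for some
$k\in\{k^*,\dots,K\}$ is therefore at most
\[
\sum_{k=k^*}^K\frac{2Kx_k}{T(\eps\tau/4)^2}
\le\frac{256K}{T\eps^2\tau}\le\frac14 . \qedhere
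\]
\end{proof}

Suppose the event of Claim~\ref{cl:accurate} occurs. Then
$Y_{k^*}\ge2\tau-\tau/2\ge\tau$, so $\hat k$ exists and $\hat k\ge k^*$. The
claim thus applies at level $\hat k$, and shows that
$x_{\hat k}\ge Y_{\hat k}-\tau/2\ge\tau/2$. Consequently
\[
|\hat m-m|=2^{\hat k}\,|Y_{\hat k}-x_{\hat k}|
\le 2^{\hat k}\cdot\eps\tau/2
\le 2^{\hat k}\cdot\eps x_{\hat k}=\eps m .
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion and Open Questions}

The number of edges can be read off from the hit counts at two consecutive
levels of random BIS queries. Our bound scales as $\eps^{-3}$, where the
adaptive algorithms of~\cite{DLM,BBGM} scale as $\eps^{-2}$. The extra factor
arises because we keep the probability of a hit below $\eps$ to control the
error in Lemma~\ref{lem:telescope}. Can a non-adaptive algorithm achieve
$\eps^{-2}\log^{O(1)}n$ queries? It is also natural to ask whether a similar
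cancellation simplifies the edge sampler of~\cite{AMM}, or counts hyperedges
non-adaptively with the colourful independence oracle of~\cite{DLM}.

\end{document}
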